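\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\epsilon}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\w}{\wedge}
\newcommand{\Capa}{\operatorname{cap}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\head}[1]{\bigskip\noindent{\Large #1}\par\medskip}
\newcommand{\sub}[1]{\bigskip\centerline{\bf #1}\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{BEDFORD--TAYLOR THEORY ON ALMOST COMPLEX MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\begin{quote}
We construct the Monge--Amp\`ere operator for locally bounded plurisubharmonic functions on an almost complex manifold of any complex dimension $n$. It is the top power of the full 2-form $dd^cu$, including the components of type $(2,0)$ and $(0,2)$. We prove continuity along monotone sequences, the comparison principle, and the quasicontinuity of plurisubharmonic functions. The customary operator $(i\partial\db u)^n$ cannot serve this purpose: for $n\geq3$ it extends continuously if and only if the structure is integrable. Non-integrability also forces extra regularity. For example, on the six-sphere bounded plurisubharmonic functions are locally in $W^{1,4}$, and pluripolar sets have dimension at most two. Finally, for $n\geq 3$ a locally pluripolar set need not be pluripolar, and a negligible set need not be a countable union of locally pluripolar sets.
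\end{quote}

\bigskip
\centerline{\bf Table of Contents}
\medskip

\hskip.5in 1. Introduction.

\hskip.5in 2. The Proof of the Convergence Theorem.

\hskip.5in 3. Verifying the Estimates.

\hskip.5in 4. The Divergence of $(i\partial\db u)^k$.

\hskip.5in 5. An Example -- Negligible Sets Which Are Not Pluripolar.

\head{1. Introduction.}

Our aim is to carry the Monge--Amp\`ere operator of Bedford and Taylor \cite{BT1}, \cite{BT2} over to almost complex manifolds of arbitrary dimension. The construction has two halves. A plurisubharmonic function is approximated by smooth ones, and the Monge--Amp\`ere measures of the approximants are shown to converge. In real dimension four both halves are due to Pli\'s \cite{P2}, \cite{P3}, who has also studied the associated capacity. The first half rests on the Richberg technique, treated for general subequations in \cite{HLP2}, and it is known in all dimensions \cite{HLP1}. To our knowledge the second half has remained open in real dimension six and higher. We settle it here. The answer is negative for the operator used in those papers, and positive once that operator is corrected by terms containing the Nijenhuis tensor.

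Let $(X,J)$ be a smooth almost complex manifold of real dimension $2n\geq4$. The {\bf Nijenhuis tensor} is the bundle map $N:\Lambda^{0,1}\to\Lambda^{2,0}$ given by $N(\eta)=(d\eta)^{2,0}$. It vanishes exactly when $J$ is integrable. For a smooth real function $u$ put $d^cu=i(\db u-\partial u)$. Then $dd^cu=2i\,d\db u$, so
$$
dd^cu=\alpha_u+\beta_u+\ol\beta_u,\qquad\text{where}\quad \alpha_u=2i\partial\db u,\quad \beta_u=2iN(\db u).
\eqno(1.1)
$$
An upper semicontinuous function, not identically $-\infty$ on any component, is {\bf plurisubharmonic} (psh) if it is subharmonic or $\equiv-\infty$ on each $J$-holomorphic disc. For smooth $u$ this means $\alpha_u\geq0$, and $u$ is {\bf strictly} psh if $\alpha_u>0$. For smooth psh functions every term in the expansion
$$
(dd^cu)^n=\sum_{0\leq 2k\leq n}\frac{n!}{k!\,k!\,(n-2k)!}\ \alpha_u^{n-2k}\w\beta_u^k\w\ol\beta_u^{\,k}
\eqno(1.2)
$$
is non-negative. Up to a constant, the term $k=0$ is the operator $(i\partial\db u)^n$ of \cite{P1}, \cite{HL}, \cite{CTW} and \cite[Example 1.7]{HLP2}. We shall work with the whole sum.

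Two known results are used throughout.

\smallskip
(P1) (\cite{HL}, see also \cite{Pa}.) Plurisubharmonicity is equivalent to the viscosity condition that $\alpha_\varphi(x)\geq0$ whenever a $C^2$ function $\varphi$ touches $u$ from above at $x$. Psh functions are subharmonic for the elliptic operator $u\mapsto\operatorname{tr}\alpha_u$ of any hermitian metric. Thus they are locally integrable, and an inequality between two of them which holds a.e.\ holds everywhere. If $u$ is the supremum of a family of psh functions which is locally bounded above, then its upper regularization $u^*$ is psh and equals $u$ a.e.

\smallskip
(P2) (\cite{HLP1}.) If $X$ has a smooth strictly psh exhaustion function, then every psh function on $X$ is the limit of a decreasing sequence of smooth psh functions.

\smallskip
Subsets of the sets $\{u<u^*\}$ arising in (P1) are called {\bf negligible}. Subsets of $\{u=-\infty\}$, with $u$ psh, are called {\bf pluripolar}.

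\st{Definition 1.1.} A coordinate ball $B=\{|x|<R\}$ is {\bf small} if $|x|^2$ is strictly psh on a larger concentric ball $B'\Subset X$. For open $G\subset B$ set
$$
\Capa_B(G)=\sup\Big\{\int_G(dd^cv)^n\ :\ v\in C^\infty(B)\text{ is psh},\ -1\leq v\leq0\Big\}.
$$
For arbitrary $E\subset B$, let $\Capa_B(E)$ be the infimum over open $G\supset E$. A set $E\subset X$ has {\bf capacity zero} if $\Capa_B(E\cap B)=0$ for every small ball $B$. We say $u_j\to u$ {\bf in capacity} if $\Capa_B(K\cap\{|u_j-u|>\delta\})\to0$ for every small ball $B$, compact $K\subset B$ and $\delta>0$.

\medskip
Each $\Capa_B$ is an outer measure which dominates a multiple of Lebesgue measure, and it is continuous along increasing unions of open sets. The last two notions in the definition are local, because $\Capa_B\leq\Capa_{B_1}$ on subsets of $B_1\subset B$.

Here is the main result.

\st{THEOREM 1.2. (The Convergence Theorem).} {\sl Let $1\leq k\leq n$. The product
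$$
dd^cu^1\w\cdots\w dd^cu^k
$$
has a unique extension from smooth to locally bounded psh functions, on open subsets of $X$, which commutes with restriction and is weakly continuous along decreasing sequences. It has the following properties.

(a) It is a closed current of order zero, symmetric and additive in the $u^i$, with no mass on Borel sets of capacity zero. The measure $(dd^cu)^n$ is non-negative.

(b) It is weakly continuous along locally uniformly bounded sequences which converge in capacity.

(c) A sequence of locally bounded psh functions which decreases, or increases a.e., to a locally bounded psh function converges in capacity.}

\st{THEOREM 1.3. (Quasicontinuity and Comparison).} {\sl

(a) If $u$ is psh on $X$, $K$ is a compact subset of a small ball $B$, and $\eta>0$, then $u$ is finite and continuous on $K\setminus G$ for some open set $G$ with $\Capa_B(G)<\eta$.

(b) Negligible sets and locally pluripolar sets have capacity zero.

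(c) Suppose $X$ has a smooth strictly psh exhaustion function. If $u,v$ are locally bounded and psh, with $\{u<v\}\Subset X$, then}
$$
\int_{\{u<v\}}(dd^cv)^n\ \leq\ \int_{\{u<v\}}(dd^cu)^n .
$$

The next theorem shows that the extra terms in (1.2) cannot be dropped.

\st{THEOREM 1.4. (Convergence Characterizes Integrability).} {\sl Let $3\leq k\leq n$. Then $J$ is integrable if and only if the currents $(i\partial\db u_j)^k$ converge weakly for every decreasing, uniformly convergent sequence of smooth psh functions $u_j$ on an open subset of $X$.

In fact, near any point where $N\neq0$, convergence fails for a uniformly Lipschitz sequence whose limit is the maximum of two smooth strictly psh functions.}

\medskip
The same terms produce a gain in regularity. In $\C^n$, bounded psh functions are in general no better than $W^{1,2}_{\rm loc}$, and pluripolar sets can have dimension $2n-2$.

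\st{THEOREM 1.5. (Regularity from Non-integrability).} {\sl Let $r\geq 0$ be an integer such that $\xi\w N(\ol\xi)^r\neq0$ for every non-zero $(1,0)$-covector $\xi$ on $X$. Then locally bounded psh functions on open subsets of $X$ belong to $W^{1,2r+2}_{\rm loc}$, and locally pluripolar sets have Hausdorff dimension at most $2n-2r-2$.}

\st{Example 1.6. (The Six-Sphere).} The octonionic structure on $S^6$ has unitary coframes in which $N(\ol\theta_1)=c\,\theta_2\w\theta_3$ and cyclically, with $c\neq0$ \cite{Br}. Hence $\xi\w N(\ol\xi)=c|\xi|^2\theta_1\w\theta_2\w\theta_3$, and we may take $r=1$. So bounded psh functions lie in $W^{1,4}_{\rm loc}$, and locally pluripolar sets have dimension at most 2. This dimension bound is sharp, since embedded $J$-holomorphic curves are locally pluripolar by a theorem of Rosay \cite{Ro}.

\st{Example 1.7. (Generic Structures).} The hypothesis of Theorem 1.5 says that the skew form $N(\ol\xi)$ has rank at least $2r$ on $\ker\xi\cong\C^{n-1}$. The tensor $N_x$ is arbitrary and depends submersively on the 1-jet of $J$ at $x$. Skew forms of corank $c$ have real codimension $c(c-1)$, while the pairs $(x,[\xi])$ form a manifold of real dimension $4n-2$. By jet transversality, for a residual set of structures $J$ only coranks with $c(c-1)\leq4n-2$ occur. Theorem 1.5 then holds with $2r+2>n-2\sqrt n$, so pluripolar sets have dimension less than $n+2\sqrt n$.

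\st{Example 1.8. (Two Factors, and the Work of Pli\'s).} For smooth functions
$$
\alpha_u\w\alpha_v=(dd^cu\w dd^cv)^{2,2}-\beta_u\w\ol\beta_v-\beta_v\w\ol\beta_u .
$$
Bounded sequences of psh functions which converge in capacity also converge in $W^{1,2}_{\rm loc}$ (Note 2.6). So in every dimension the right side defines $\alpha_u\w\alpha_v$ for locally bounded psh functions, with the continuity properties of Theorem 1.2. For $n=2$ this is the operator of \cite{P2}, \cite{P3}. By Theorem 1.4, two is the largest number of factors for which this is possible.

\medskip
In $\C^n$, locally pluripolar sets are pluripolar (Josefson \cite{J}), and so are negligible sets \cite{BT2}. In Section 5 we show that for $n\geq3$ both theorems fail for arbitrarily small perturbations of the standard structure on a ball. Thus in Theorem 1.3(b) one cannot conclude that negligible sets are pluripolar.

\st{Remark 1.9. (The Method and Its Sources).} The outline of the theory is that of \cite{BT2}. The use of convergence in capacity, and the bound for capacity by means of the comparison principle, follow Xing \cite{X}. The positivity of (1.2) is the familiar positivity of the volume of a taming form. For smooth functions this operator was studied by Delano\"e \cite{De}, and Guti\'errez and Montanari \cite{GM} made an analogous correction to the Hessian determinant on the Heisenberg group. The rescaling in Section 4 leads to the model structures of Gaussier and Sukhov \cite{GS}.

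Two facts on which the classical proof depends are lost when $N\neq0$. Mixed products of the forms $dd^cu$ are not positive, and $\int f\,dd^cg\w T$ is not symmetric in $f$ and $g$. The new steps are an estimate for the failure of symmetry (Estimate 2.1(4)) and an averaging argument, in the spirit of the Banach--Saks theorem, which needs positivity only for pure powers (Proposition 2.3).

\head{2. The Proof of the Convergence Theorem.}

Fix a small ball $B$, and write $\rho=|x|^2-R^2$ and $\Capa=\Capa_B$. Integrals are over $B$ unless indicated otherwise. Let $\cS_M$ be the set of psh functions $w\in C^\infty(\ol B)$ such that $|w|\leq M$ on $\ol B$, and such that the first and second derivatives of $w$ are bounded by $M$ {\sl at points of $\partial B$}. The letter $C$ stands for constants depending only on $B$, $J$ and $M$. We set
$$
\mu_w=(dd^cw)^n\qquad\text{and}\qquad [f]=\inf_{\e>0}\big(\e+\Capa\{|f|>\e\}\big).
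$$
Note that $[f+g]\leq[f]+[g]$, and that $[f_j]\to0$ if and only if $\Capa\{|f_j|>\delta\}\to0$ for all $\delta>0$. Mixed products are reduced to pure powers by polarization:
$$
k!\ dd^cw_1\w\cdots\w dd^cw_k=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\Big(dd^c\sum_{i\in I}w_i\Big)^k .
\eqno(2.1)
$$

\st{Estimates 2.1.} {\sl Let $w\in\cS_M$, let $f,g\in\cS_M-\cS_M$, and let $1\leq k\leq n$. Let $\phi$ be a continuous form of the appropriate degree with $|\phi|\leq1$, and let $G\subset B$ be open. Then}
\begin{align*}
&(1)\quad \int_G|\phi\w(dd^cw)^k|\ \leq\ C\min\{1,\Capa(G)\},\\
&(2)\quad \int|\phi\w d^cf\w(dd^cw)^{k-1}|\ \leq\ C[f]^{1/2},\\
&(3)\quad \int|df\w d^cg\w(dd^cw)^{n-1}|\ \leq\ C\min\{[f],[g]\}^{1/2},\\
&(4)\quad \int|(df\w d^cg-dg\w d^cf)\w(dd^cw)^{n-1}|\ \leq\ C\Big(\int|f|\,\mu_w\Big)^{1/4}.
\end{align*}

\st{Lemma 2.2.} {\sl Let $u,v$ be smooth and psh on an open set $\Omega\subset X$, with $\{u<v\}\Subset\Omega$. If $\tau\in C^\infty(\R)$ is non-decreasing and vanishes on $(-\infty,0]$, then
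$$
\int_\Omega\tau(v-u)\,\mu_v\ \leq\ \int_\Omega\tau(v-u)\,\mu_u .
\eqno(2.2)
$$
If $\Omega=B$ and $\delta>0$, then, with $C_n$ depending only on $n$,}
$$
\delta^{n+1}\Capa\{v-u>2\delta\}\ \leq\ C_n\int(v-u)^+\mu_u .
\eqno(2.3)
$$

Both statements involve only smooth functions, and we postpone their proofs to Section 3. What matters in (4) is that the measure on the right depends on neither $f$ nor $g$.

\st{Proposition 2.3.} {\sl Suppose $u_j\in\cS_M$ decrease to $u$, and that all the $u_j$ agree outside a compact subset of $B$. Then $[u_j-u]\to0$.}

\st{Proof.} Put $f_j=u_j-u_1$, which has compact support. Fix a free ultrafilter on $\mathbb N$. All limits in this proof are taken along it, and in an iterated limit the rightmost one is taken first. For $0\leq p\leq n$ define
$$
L_p=\lim_{k_0}\cdots\lim_{k_n}\int f_{k_p}\bigwedge_{i\neq p}dd^cu_{k_i}.
$$
These integrals are bounded by $C$, by (2.1) and Estimate (1).

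\smallskip
{\sl Step 1. The numbers $L_p$ are all equal.} Fix $p<n$. Write $j=k_p$, $k=k_{p+1}$ and $T=\bigwedge_{i\neq p,p+1}dd^cu_{k_i}$. Then $L_p-L_{p+1}$ is the iterated limit of
$$
D=\int(f_j\,dd^cu_k-f_k\,dd^cu_j)\w T .
$$
Set $f=u_j-u_k$ and $g=f_k$. Since $T$ is closed, Stokes' theorem gives
$$
D=\int f\,dd^cu_1\w T-\int(df\w d^cg-dg\w d^cf)\w T .
$$
Let $\nu=\sum_w\mu_w$, where $w$ runs over the sums of subfamilies of the $n$ functions $u_1$ and $u_{k_i}$, $i\neq p,p+1$. This is a positive measure of mass at most $C$, and it does not depend on $j$ or $k$. By (2.1) and Estimate (4),
$$
|D|\ \leq\ C\int|u_j-u_k|\,d\nu+C\Big(\int|u_j-u_k|\,d\nu\Big)^{1/4}.
$$
Keep $k_0,\dots,k_{p-1}$ fixed and take the limits in $k_n,\dots,k_{p+2}$. The measures $\nu$ converge weakly to a finite measure $\nu_\infty$ on $\ol B$, still independent of $j$ and $k$. As $u_j-u_k$ is continuous, the limit of $D$ obeys the same bound with $\nu_\infty$ in place of $\nu$. This bound tends to zero as $k\to\infty$ and then $j\to\infty$, by dominated convergence. Hence $L_p=L_{p+1}$.

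\smallskip
{\sl Step 2. Averaging.} Fix $m$. For $k_0<k_1<\cdots<k_m$ put $\ol u=\frac1m(u_{k_1}+\cdots+u_{k_m})$. Then
$$
\int(u_{k_0}-\ol u)\,\mu_{\ol u}
=\frac1{m^{n+1}}\sum_{l_0,\dots,l_n=1}^m\int(f_{k_0}-f_{k_{l_0}})\bigwedge_{i=1}^ndd^cu_{k_{l_i}} .
$$
If $l_0,\dots,l_n$ are distinct, the iterated limit $\lim_{k_0}\cdots\lim_{k_m}$ of the corresponding term is $L_0-L_p=0$, where $p$ is the number of $l_i$ smaller than $l_0$. There are at most $\binom{n+1}2m^n$ other terms, each bounded by $C$. So the iterated limit of the left side is at most $C/m$.

Now $\ol u\leq u_{k_1}\leq u_{k_0}$. Applying (2.3) to $\ol u$ and $u_{k_0}$ we obtain
$$
\delta^{n+1}\lim_{k_0}\lim_{k_1}\Capa\{u_{k_0}-u_{k_1}>2\delta\}\ \leq\ C/m .
$$
These open sets increase with $k_1$, so the inner limit is $\Capa\{u_{k_0}-u>2\delta\}$. This quantity decreases with $k_0$, so the outer limit is an ordinary one. Since $m$ is arbitrary, that limit is zero. \done

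\sub{Passing to Bounded Functions.}

Let $\cP_M$ be the set of all limits $u$ occurring in Proposition 2.3, and call $\{u_j\}$ a {\bf defining sequence} for $u$. Each such $u$ is {\bf quasicontinuous}, that is, continuous on the complement of an open set of arbitrarily small capacity. Indeed, choose $j_l$ with $\Capa\{u_{j_l}-u>1/l\}<2^{-l}\eta$. Off the union of these open sets the convergence is uniform.

For ${\bf u}=(u^1,\dots,u^k)$ write $T({\bf u})=dd^cu^1\w\cdots\w dd^cu^k$. Let $u^i,v^i\in\cS_M$ and let $\phi$ be a test form. Changing one factor at a time, and using Stokes' theorem, (2.1) and Estimate (2), we find
$$
\Big|\int\phi\w\big(T({\bf u})-T({\bf v})\big)\Big|\ \leq\ C\sup|d\phi|\ \sum_i[u^i-v^i]^{1/2}.
\eqno(2.4)
$$
By Estimate (1) the mass on an open set $G$ satisfies
$$
\|T({\bf u})\|(G)\ \leq\ C\min\{1,\Capa(G)\}.
\eqno(2.5)
$$
Consequently, for $u^i\in\cP_M$ the products formed from defining sequences converge weakly, and the limit $T({\bf u})$ does not depend on the sequences. Both (2.4) and (2.5) persist on $\cP_M$. The limit is closed, symmetric and additive, so it extends multilinearly to differences. Also $\mu_u=(dd^cu)^n\geq0$.

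\st{Lemma 2.4.} {\sl Let $\nu_j\to\nu$ be weakly convergent signed measures on $B$ which all satisfy the bound (2.5). Let $f_j,f$ be uniformly bounded Borel functions vanishing outside a fixed compact set. If $f$ is quasicontinuous and $[f_j-f]\to0$, then $\int f_j\,d\nu_j\to\int f\,d\nu$.}

\st{Proof.} By (2.5), $\int|f_j-f|\,d|\nu_j|\to0$. Given $\eta>0$, Tietze's theorem provides a continuous $g$ with compact support and $|g|\leq\sup|f|$, which equals $f$ off an open set of capacity less than $\eta$. Replacing $f$ by $g$ changes its integral against $\nu_j$ or $\nu$ by $O(\eta)$, uniformly in $j$. Finally $\int g\,d\nu_j\to\int g\,d\nu$. \done

We record two consequences. First, for $f_0,\dots,f_n\in\cP_M-\cP_M$, with $f_0$ compactly supported, the integral $I(f_0,\dots,f_n)=\int f_0\,dd^cf_1\w\cdots\w dd^cf_n$ satisfies
$$
|I(f_0,\dots,f_n)|\ \leq\ C\min_{0\leq i\leq n}[f_i]^{1/2}.
\eqno(2.6)
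$$
For differences of functions in $\cS_M$ this follows from Stokes' theorem, (2.1) and Estimate (3). Lemma 2.4 then gives the general case.

Second, if $u,v\in\cP_M$ agree outside a compact subset of $B$, then
$$
\delta^{n+1}\Capa\{v-u>3\delta\}\ \leq\ C_n\int(v-u)^+\mu_u .
\eqno(2.7)
$$
To see this, take defining sequences and note that
$$
\{v-u>3\delta\}\subset\{v_j-u_j>2\delta\}\cup\{u_j-u>\delta\}.
$$
Now apply (2.3), Proposition 2.3 and Lemma 2.4.

\st{Proposition 2.5.} {\sl Suppose $u_j,u\in\cP_M$ all agree outside a compact subset of $B$, that $u_1\leq u_2\leq\cdots\leq u$, and that $u_j\to u$ a.e. Then $[u-u_j]\to0$.}

\st{Proof.} We claim that $I$ tends to zero when one of its arguments is $u_j-u$ and the others are fixed. By (2.6), we can replace the fixed arguments by smooth ones, taken from defining sequences, with an error which is small uniformly in $j$. After this replacement, $I$ is the integral of $u_j-u$ against a fixed smooth density. This tends to zero, proving the claim.

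Put $\ol u=\frac1m(u_{k_1}+\cdots+u_{k_m})$. Then
$$
\int(u-\ol u)\,\mu_{\ol u}=\frac1{m^{n+1}}\sum_{l_0,\dots,l_n=1}^mI(u-u_{k_{l_0}},u_{k_{l_1}},\dots,u_{k_{l_n}}).
$$
Let $k_m,\dots,k_1$ tend to infinity one after another. By the claim, each term with distinct $l_0,\dots,l_n$ has iterated limit $I(0,u,\dots,u)=0$. The remaining terms contribute $O(1/m)$. So the indices can be chosen with $\int(u-\ol u)\mu_{\ol u}\leq C/m$. For all large $j$ we have $\ol u\leq u_j\leq u$, and (2.7) gives $\delta^{n+1}\Capa\{u-u_j>3\delta\}\leq C/m$. \done

\st{Proof of Theorem 1.2.} We first reduce to the classes $\cP_M$. Fix a compact set $K\subset B$, and consider psh functions with $|u|\leq M_0$ on $B'$. By (P2), each is a decreasing limit of smooth psh functions. By Dini's theorem these are eventually at most $M_0+1$ on $\ol B$.

Let $\Max(s,t)$ be a regularized maximum as in \cite{HLP2}. It is smooth, convex, non-decreasing and 1-Lipschitz in each variable, and it equals $\max(s,t)$ when $|s-t|\geq1$. Choose $a>0$ with $a\rho<-2M_0-4$ on $K$, and set
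$$
\widetilde u=\Max(u-M_0-3,\ a\rho).
\eqno(2.8)
$$
Then $\widetilde u=u-M_0-3$ near $K$, and $\widetilde u=a\rho$ on $\{a\rho\geq-1\}$. The same operation turns smooth decreasing approximants of $u$ into a defining sequence for $\widetilde u$. Hence $\widetilde u\in\cP_M$, with $M$ depending only on $K$ and $M_0$. The map $u\mapsto\widetilde u$ preserves order, and $|\widetilde u-\widetilde v|\leq|u-v|$.

Since $K$ is arbitrary, products of smooth decreasing approximants converge on $B$ to a limit independent of the approximants. Approximants can be restricted to smaller balls, so these limits patch together. Part (a) follows from (2.5) and the remarks after it, and part (b) follows from (2.4).

For increasing sequences, (c) follows from Proposition 2.5 and (P1). Suppose instead that $u_j$ decreases to $u$, and take smooth psh $v_k$ decreasing to $u$ on $B'$. For fixed $k$ and $\delta>0$, the open sets $\{u_j<v_k+\delta\}$ increase and cover $\ol B$. So $u\leq u_j<v_k+\delta$ on $\ol B$ for large $j$, and (c) follows from Proposition 2.3.

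Together, (b) and (c) give continuity along decreasing sequences. Uniqueness is immediate from (P2). \done

\st{Proof of Theorem 1.3.} (a) For bounded $u$ this follows from (2.8) and the quasicontinuity of $\widetilde u$. In general we may assume $u<0$ on $B'$. The functions $\max(u/j,-1)$ increase to $0$ a.e., so Theorem 1.2(c) yields
$$
\Capa(K\cap\{u<-j\})\to0 .
\eqno(2.9)
$$
It remains to apply the bounded case to $\max(u,-j)$ with $j$ large.

(b) Locally pluripolar sets have capacity zero by (2.9). Now let $u$ be a supremum as in (P1). Choquet's lemma gives an increasing sequence of psh functions $u_j\leq u$ with $(\sup u_j)^*=u^*$. For each $t\in\mathbb N$, the functions $\max(u_j,-t)$ increase a.e.\ to $\max(u^*,-t)$, and so converge in capacity. Hence $\{\max(u,-t)<\max(u^*,-t)\}$ has capacity zero. The union of these sets is $\{u<u^*\}$.

(c) Choose open sets with $\{u<v\}\subset\Omega'\Subset\Omega\Subset X$. By (P2) there are smooth psh functions $u_j>u$ and $v_j$ decreasing to $u$ and $v$. On the compact set $\ol\Omega\setminus\Omega'$ we have $v<u_j$. After passing to a subsequence of $\{v_j\}$, we therefore have $v_j<u_j$ there. So (2.2) holds on $\Omega$ for $u_j$ and $v_j$. By Lemma 2.4 and a partition of unity, it holds for $u$ and $v$. Now let $\tau$ increase to the characteristic function of $(0,\infty)$. \done

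\st{Note 2.6.} Estimate (3), with $g=f$ and $w=\rho$, gives $\int|df|^2\leq C[f]^{1/2}$ (see (3.1) below). By lower semicontinuity this extends to $f\in\cP_M-\cP_M$, which proves the assertion used in Example 1.8.

\head{3. Verifying the Estimates.}

This section contains the proofs of Lemma 2.2, Estimates 2.1 and Theorem 1.5. We identify forms of top degree with functions by means of a fixed positive volume form.

Recall that if $\gamma$ is a $(p,0)$-form and $a_1,\dots,a_{n-p}$ are non-negative $(1,1)$-forms, then $i^{p^2}\gamma\w\ol\gamma\w a_1\w\cdots\w a_{n-p}\geq0$. In particular this expression is monotone in each $a_l$. So for smooth psh $w$,
$$
|\gamma|_w^2=i^{p^2}\gamma\w\ol\gamma\w\alpha_w^{n-p}
$$
defines a hermitian seminorm on $(p,0)$-forms, and the Cauchy--Schwarz inequality reads
$$
|\gamma\w\ol{\gamma'}\w\alpha_w^{n-p}|\leq|\gamma|_w|\gamma'|_w .
$$
By (1.2), $\mu_w$ is a combination of the $|\beta_w^k|_w^2$ with coefficients at least 1. Since $df\w d^cf=2i\partial f\w\db f$, the {\bf energy density} $e_w(f)=df\w d^cf\w(dd^cw)^{n-1}$ has a similar expansion:
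$$
e_w(f)=\sum_{0\leq2k\leq n-1}\frac{2(n-1)!}{k!\,k!\,(n-1-2k)!}\ |\partial f\w\beta_w^k|_w^2\ \geq\ 0 .
\eqno(3.1)
$$

\st{Proof of Lemma 2.2.} Put $f=v-u$. The functions $u+sf$, $0\leq s\leq1$, are psh, and $\tau(f)$ has compact support. Hence
\begin{align*}
\int_\Omega\tau(f)(\mu_v-\mu_u)&=n\int_0^1\!\!\int_\Omega\tau(f)\,dd^cf\w\big(dd^c(u+sf)\big)^{n-1}ds\\
&=-n\int_0^1\!\!\int_\Omega\tau'(f)\,e_{u+sf}(f)\,ds\ \leq\ 0 .
\end{align*}
This is (2.2). Letting $\tau$ increase to the characteristic function of $(0,\infty)$, we get $\mu_v\{u<v\}\leq\mu_u\{u<v\}$.

For (2.3) let $G=\{v-u>2\delta\}$, and let $h$ be smooth and psh on $B$ with $-1\leq h\leq0$. For $0\leq s\leq1$ put $v_s=v-\delta+s\delta h$. Then $G\subset\{u<v_s\}\subset\{v-u>\delta\}$, so
$$
0\ \leq\ \mu_{v_s}(G)\ \leq\ \mu_u\{v-u>\delta\}\ \leq\ \delta^{-1}\int(v-u)^+\mu_u .
$$
Now $\mu_{v_s}(G)$ is a polynomial in $s$ of degree at most $n$, and the coefficient of $s^n$ is $\delta^n\mu_h(G)$. The coefficients of such a polynomial are bounded by $C_n$ times its supremum norm on $[0,1]$. Taking the supremum over $h$ gives (2.3). \done

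Adding a psh function to $w$ increases $\alpha_w$, but it may cancel $\beta_w$. Thus $\mu_w$ and $e_w(f)$ are not monotone under such additions. The following pointwise lemma is the substitute.

\st{Lemma 3.1.} {\sl Let $w,h$ be smooth and psh, and set $w_t=w+th$. Let
$$
\gamma=\xi_1\w\cdots\w\xi_m\w\beta_w^k\qquad(m,k\geq0),
$$
where the $\xi_l$ are $(1,0)$-covectors with $i\xi_l\w\ol\xi_l\leq\alpha_h$. Then for every smooth real $f$,}
$$
|\gamma|_w^2\leq C_n\sum_{t=1}^n\mu_{w_t}\qquad\text{and}\qquad|\partial f\w\gamma|_w^2\leq C_n\sum_{t=1}^ne_{w_t}(f).
$$

\st{Proof.} We may assume $2k\leq n$. Then $\beta_{w_t}^k$ is a polynomial in $t$ of degree at most $n-1$. So its value $\beta_w^k$ at $t=0$ is a universal linear combination of its values at $t=1,\dots,n$. For these $t$, the form $\alpha_{w_t}$ dominates $\alpha_w$ and each $i\xi_l\w\ol\xi_l$. Therefore
\begin{align*}
|\xi_1\w\cdots\w\xi_m\w\beta_{w_t}^k|_w^2
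&=\beta_{w_t}^k\w\ol\beta_{w_t}^{\,k}\w\alpha_w^{n-m-2k}\w\bigwedge_li\xi_l\w\ol\xi_l\\
&\leq|\beta_{w_t}^k|_{w_t}^2\ \leq\ \mu_{w_t}.
\end{align*}
The triangle inequality now gives the first bound. For the second, replace $\beta_{w_t}^k$ by $\partial f\w\beta_{w_t}^k$ and use (3.1). \done

\st{Proof of Estimates 2.1.} For $w\in\cS_M$, Stokes' theorem gives
$$
\int\mu_w=\int_{\partial B}d^cw\w(dd^cw)^{n-1}\leq C .
$$
Also $\mu_w(G)\leq(2M)^n\Capa(G)$ by the definition of capacity. By (2.1) and the positivity of pure powers, it follows that $\int|dd^cf\w(dd^cw)^{n-1}|\leq C$.

Given $\e>0$, choose a smooth non-decreasing $\tau$ with $|\tau|\leq2\e$ and with $\tau'=1$ on $[-\e,\e]$. Then
$$
\int\tau'(f)e_w(f)=\int_{\partial B}\tau(f)\,d^cf\w(dd^cw)^{n-1}-\int\tau(f)\,dd^cf\w(dd^cw)^{n-1}\leq C\e .
$$

Write $g=g_1-g_2$ with $g_i\in\cS_M$. Fix a frame $\theta_1,\dots,\theta_n$ of $(1,0)$-forms on $\ol B$ with $i\theta_l\w\ol\theta_l\leq\alpha_\rho$, and put
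$$
h=\rho+(g_1+M)^2+(g_2+M)^2 .
$$
Then $\alpha_h\geq\alpha_\rho+2\sum_i dg_i\w d^cg_i$, so Lemma 3.1 applies with the $\xi_l$ chosen among $\theta_1,\dots,\theta_n,\partial g$. The functions $w_1,\dots,w_n$ lie in $\cS_{M'}$, with $M'$ controlled by $M$. Setting $\nu=\sum_t\mu_{w_t}$ and $e=\sum_te_{w_t}(f)$, we conclude from the bounds above that
$$
\int_G\nu\leq C\min\{1,\Capa(G)\},\qquad\int_{\{|f|\leq\e\}}e\leq C\e,\qquad\int e\leq C .
\eqno(3.2)
$$
The third bound is the case $\e=2M$ of the second.

Expand $\phi$ in the frame, and expand the powers of $dd^cw$ by (1.1). The form in (1) becomes a combination, with bounded coefficients, of terms $\gamma\w\ol{\gamma'}\w\alpha_w^a$. Here $\gamma,\gamma'$ are as in Lemma 3.1, and only terms in which both have degree $n-a$ survive. By Cauchy--Schwarz the integrand is at most $C\nu$. This proves (1).

In the same way, the forms in (2) and (3) are combinations of terms $(\partial f\w\gamma)\w\ol{\gamma'}\w\alpha_w^a$ and their conjugates. So these integrands are at most $C\sqrt{e\nu}$. Integrating separately over $\{|f|\leq\e\}$ and $\{|f|>\e\}$, and using (3.2), we get
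$$
\int\sqrt{e\nu}\ \leq\ C\e^{1/2}+C\big(\Capa\{|f|>\e\}\big)^{1/2}.
$$
This proves (2), and (3) with $[f]$ on the right. The same argument with the roles of $f$ and $g$ exchanged gives (3) with $[g]$.

For (4), observe that $df\w d^cg-dg\w d^cf=4\IM(\partial f\w\partial g)$. The only terms which now occur are
$$
(\partial f\w\partial g\w\beta_w^k)\w\ol\beta_w^{\,k+1}\w\alpha_w^{n-2k-2}
$$
and their conjugates. The second factor satisfies $|\beta_w^{k+1}|_w^2\leq\mu_w$ directly, by (1.2). So the integrand is at most $C\sqrt{e\mu_w}$. The same splitting, together with Chebyshev's inequality, bounds its integral by
$$
C\e^{1/2}+C\Big(\frac1\e\int|f|\,\mu_w\Big)^{1/2}.
$$
Taking the infimum over $\e$ yields (4). \done

\st{Proof of Theorem 1.5.} Put $p=2r+2$. The hypothesis forces $2r+1\leq n$, so $p<2n$. Let $u\in\cS_M$. By the hypothesis and the compactness of $\ol B$,
$$
|du|^p\ \leq\ C\,|\partial u\w\beta_u^r|^2\ \leq\ C\sum_{|L|=n-2r-1}|\partial u\w\theta_L\w\beta_u^r|_u^2 ,
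$$
where $\theta_L=\bigwedge_{l\in L}\theta_l$. The forms on the right have type $(n,0)$, so their seminorms do not involve $\alpha_u$. Lemma 3.1 and (3.2), with $f=w=u$ and $g=0$, now give $\int|du|^p\leq C$. By weak compactness the same holds on $\cP_M$. By (2.8), uniformly bounded families of psh functions are therefore bounded in $W^{1,p}_{\rm loc}$.

Next let $u<0$ be psh on a small ball. The functions $\max(u/j,-1)$ tend to zero a.e., and hence weakly in $W^{1,p}$ on each smaller ball. By Mazur's lemma, suitable finite convex combinations of them tend to zero in norm. Each combination equals $-1$ on a neighborhood of $\{u=-\infty\}$. So this set has zero Sobolev $p$-capacity, and such sets have Hausdorff dimension at most $2n-p$ \cite[\S4.7]{EG}. \done

\head{4. The Divergence of $(i\partial\db u)^k$.}

We now prove Theorem 1.4. If $J$ is integrable, then $\alpha_u=dd^cu$ and convergence holds by \cite{BT1}, or by Theorem 1.2. So assume that $N\neq0$ at a point $p_0$.

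The plan is to smooth a corner in a layer of width $\e$, and then to insert about $\e^{-n}$ disjoint bumps into this layer. Each bump will change the mass of $\alpha_u^k$ by about $\e^n$, always with the same sign.

Since $n\geq3$, the sesquilinear map $(\xi,\eta)\mapsto\xi\w N(\ol\eta)$ is non-zero at $p_0$. Hence it is non-zero on the diagonal, and we can choose a smooth real function $g$ with
$$
g(p_0)=0\qquad\text{and}\qquad\partial g\w N(\db g)\neq0\ \text{ at }p_0 .
\eqno(4.1)
$$
On a small ball about $p_0$ choose a smooth function $\rho$ such that $\rho\pm g$ are strictly psh. With $\chi(s)=\sqrt{1+s^2}$ define
$$
u=\rho+|g|\qquad\text{and}\qquad u_\e=\rho+\e\chi(g/\e).
$$
Then $u_\e\to u$ uniformly, and since $|\chi'|<1$,
$$
\alpha_{u_\e}=\alpha_\rho+\chi'(g/\e)\,\alpha_g+\e^{-1}\chi''(g/\e)\,dg\w d^cg\ >\ 0 .
$$

\sub{The Model Structure.}

Let $H=\{g=0\}$. For $p\in H$ near $p_0$ choose smooth complex-valued coordinates $z^p=(z_1,z')$ centered at $p$ and depending smoothly on $p$. We require that $\RE z_1=g$ and that the $dz_j$ have type $(1,0)$ at $p$. The $(1,0)$-forms near $p$ are then spanned by
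$$
\theta_j=dz_j+\sum_la_{jl}\,d\ol z_l,\qquad\text{with } a_{jl}(0)=0 .
$$
Define $\Phi_{p,\e}(Z)=(z^p)^{-1}(\e Z_1,\sqrt\e\,Z')$. All limits in this paragraph and the next are in $C^\infty_{\rm loc}(\C^n)$, as $(p,\e)\to(p_0,0)$. We have
$$
\e^{-1/2}\Phi_{p,\e}^*\theta_j\to dZ_j\ \ (j\geq2),\qquad
\e^{-1}\Phi_{p,\e}^*\theta_1\to\theta=dZ_1+\sum_{l\geq2}\lambda_l(Z')\,d\ol Z_l ,
$$
where $\lambda_l$ is the $\R$-linear part of $a_{1l}(0,z')$ for $p=p_0$. Thus $\Phi_{p,\e}^*J$ converges to the structure $J_\infty$ whose $(1,0)$-forms are spanned by $\theta,dZ_2,\dots,dZ_n$. For $J_\infty$ the projection to $Z'$ is holomorphic, and its fibres carry the standard structure. Moreover $b=(d\ol\theta)^{2,0}$ is a constant $(2,0)$-form in the variables $Z'$. It is the form $N(d\ol z_1)$ at $p_0$ taken modulo $dz_1$, so $b\neq0$ by (4.1).

On $\C^n$ the symbols $d^c,\alpha,\beta$ will refer to $J_\infty$. Let $L$ and $L'$ be the restrictions of $\alpha_\rho(p_0)$ and $\alpha_g(p_0)$ to $\{dz_1=0\}$, regarded as constant forms in $Z'$. With $x=\RE Z_1$,
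$$
\e^{-1}\Phi_{p,\e}^*\alpha_\rho\to L,\qquad
\e^{-1}\Phi_{p,\e}^*\alpha_{u_\e}\to A=L+\chi'(x)L'+\chi''(x)\,dx\w d^cx .
\eqno(4.2)
$$
The form $A$ is positive definite. Indeed $L+\chi'L'$ is non-negative with kernel exactly the $Z_1$-direction, and the last term is non-negative and positive in that direction.

\st{Lemma 4.1.} {\sl There is a real $\phi\in C_c^\infty(\C^n)$ with $\int_{\C^n}\alpha_\phi^k\w L^{n-k}\neq0$.}

\st{Proof.} By polarization it suffices to find real $\phi_1,\dots,\phi_k\in C_c^\infty(\C^n)$ with
$$
Q=\int_{\C^n}\alpha_{\phi_1}\w\cdots\w\alpha_{\phi_k}\w L^{n-k}\neq0 .
$$
Choose $\phi_1=\varphi$ with $\int_{\C^n}\varphi\neq0$. Near the support of $\varphi$, let $\phi_2=\phi_3=\psi=\RE(Z_1^2)$, and let the remaining $\phi_j$ equal the hermitian quadratic form $q(Z')$ with $\alpha_q=L$. Then $Q=\int_{\C^n}\alpha_\varphi\w\alpha_\psi^2\w L^{n-3}$.

By Stokes' theorem, $dd^c\varphi\w(dd^c\psi)^2\w L^{n-3}$ has integral zero. Expanding this form by types, we obtain
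$$
Q=-2\int_{\C^n}\Big(\alpha_\varphi\w\beta_\psi\w\ol\beta_\psi+\alpha_\psi\w(\beta_\varphi\w\ol\beta_\psi+\beta_\psi\w\ol\beta_\varphi)\Big)\w L^{n-3}.
$$
For any real $f$ we have $\beta_f=2if_{\ol Z_1}b$, because $N(d\ol Z_j)=0$ for $j\geq2$. Furthermore $b\w\ol b\w L^{n-3}$ is a positive constant multiple of the volume form in $Z'$. So only the restriction of $\alpha_f$ to the fibres contributes, and this restriction is $2if_{Z_1\ol Z_1}dZ_1\w d\ol Z_1$. Since $\psi_{Z_1\ol Z_1}=0$ and $\psi_{\ol Z_1}=\ol Z_1$, there is a constant $c>0$ with
$$
Q=-c\int_{\C^n}\varphi_{Z_1\ol Z_1}|Z_1|^2=-c\int_{\C^n}\varphi\ \neq\ 0 .
$$
This proves the lemma. \done

\st{Proof of Theorem 1.4.} With $\phi$ as in Lemma 4.1, the polynomial
$$
P(t)=\int_{\C^n}\big((A+t\alpha_\phi)^k-A^k\big)\w L^{n-k}
$$
has non-zero leading coefficient. Fix a small $t$ such that $P(t)\neq0$ and $A+t\alpha_\phi>0$. Define the bump $\phi_{p,\e}=t\e\,\phi\circ\Phi_{p,\e}^{-1}$, extended by zero.

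By (4.2) there is a compact neighborhood $H_0$ of $p_0$ in $H$ such that, for all $p\in H_0$ and all small $\e$, the function $u_\e+\phi_{p,\e}$ is strictly psh and
$$
\frac1{P(t)}\int\big(\alpha^k_{u_\e+\phi_{p,\e}}-\alpha_{u_\e}^k\big)\w\alpha_\rho^{n-k}\ \geq\ \frac{\e^n}2 .
\eqno(4.3)
$$

For a fixed $R$, the support of $\phi_{p,\e}$ lies in the box
$$
D_p(R)=\{|z_1^p|\leq R\e,\ |(z^p)'|\leq R\sqrt\e\}.
$$
Suppose $D_p(R)$ and $D_{p'}(R)$ have a common point $y$. Then $p,p',y$ are at mutual distances $O(\sqrt\e)$. The smooth expression $z_1^p(y)-z_1^p(p')-z_1^{p'}(y)$ vanishes when $p=p'$ and when $y=p'$, so it is $O(|p-p'|\,|y-p'|)=O(\e)$. Hence $p'\in D_p(R')$, for some $R'$ independent of $\e$.

Choose a maximal family of disjoint boxes $D_p(R)$ with centers in $H_0$. By what was just shown, the enlarged boxes $D_p(R')$ cover $H_0$. Each meets $H$ in a set of $(2n-1)$-dimensional measure $O(\e^n)$. So the family has at least $c\e^{-n}$ members, with $c>0$ independent of $\e$.

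Let $v_\e$ be the sum of $u_\e$ and the bumps of this family. The functions $u_\e$ and $v_\e$ are smooth, strictly psh and uniformly Lipschitz. They agree outside a fixed compact set, and both converge uniformly to $u$. Summing (4.3) gives
$$
\Big|\int(\alpha_{v_\e}^k-\alpha_{u_\e}^k)\w\alpha_\rho^{n-k}\Big|\ \geq\ \frac c2\,|P(t)| .
\eqno(4.4)
$$
Choose $\e_j\to0$ so that $u_{\e_j}$ and $v_{\e_j}$ are within $4^{-j}$ of $u$. By (4.4), $\alpha_{u_{\e_j}}^k$ and $\alpha_{v_{\e_j}}^k$ cannot converge to the same current. So we can pick $w_j\in\{u_{\e_j},v_{\e_j}\}$ such that $\alpha_{w_j}^k$ does not converge. The functions $w_j+2\cdot4^{-j}$ decrease uniformly to $u=\max(\rho+g,\rho-g)$, and they form the required sequence. \done

\head{5. An Example -- Negligible Sets Which Are Not Pluripolar.}

In $\C^n$, sets of capacity zero are pluripolar \cite{BT2}. The proof uses the vanishing of $(dd^cu)^n$ for maximal functions. In the almost complex case, maximality of a smooth function only forces the first term of (1.2) to vanish. The following result shows that the conclusion itself is false.

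\st{Proposition 5.1.} {\sl Let $X$ be the unit ball in $\C^n$, $n\geq3$. There are smooth almost complex structures $J$ on $\ol X$, arbitrarily $C^\infty$-close to the standard one, for which $X$ contains:

(a) a locally pluripolar set which is not pluripolar, and

(b) a negligible set which is not a countable union of locally pluripolar sets.}

\medskip
Both sets have capacity zero by Theorem 1.3. Note also that $X$ has a smooth strictly psh exhaustion function when $J$ is close to the standard structure $J_0$.

\st{Proof.} Use coordinates $(z,w,\zeta)\in\C\times\C^{n-2}\times\C$, and let $S=X\cap\{\zeta=0\}$. Choose points $c_\nu\neq\frac12$ which are dense in the half disc $\Delta^+=\{|z|<1,\ \RE z>0\}$. Choose $\e_\nu>0$ so small that
$$
\sigma(z)=\sum_\nu\e_\nu\log\frac{|z-c_\nu|}2
$$
satisfies $\sigma(\frac12)>-1$. Then $\sigma$ is subharmonic on the unit disc, and $O=\Delta^+\cap\{\sigma<-1\}$ is open and dense in $\Delta^+$. By the sub-mean value inequality at $\frac12$, the set $\Delta^+\cap\{\sigma>-1\}$ has positive area.

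Let $a\geq0$ be a smooth function on $\C$, as small as we like, with $\{a>0\}=O$. Define $J$ by declaring
$$
dz,\quad dw_1,\ \dots,\ dw_{n-2},\quad d\zeta+a(z)\,d\ol w_1
$$
to be of type $(1,0)$.

\smallskip
{\sl Claim. Let $D\times D'\subset X$ be a polydisc, where $D$ is a disc in the $z$-plane which meets $O$. If $u$ is psh on $D\times D'$, then $S\cap\{u=-\infty\}$ has measure zero in $S$.}

\smallskip
Suppose not. The lines on which $(w,\zeta)$ is constant are $J$-holomorphic. By Fubini's theorem there is a set $W$ of positive measure such that, for $w\in W$, the function $u(\cdot,w,0)$ is $-\infty$ on a set of positive area. It is then $-\infty$ on all of $D$.

Fix $c\in D\cap O$. The slice $\{z=c\}$ is a complex submanifold, with holomorphic coordinates $(w,\ \zeta+a(c)\ol w_1)$. Since $a(c)\neq0$, a complex linear change of these coordinates turns $\{\zeta=0\}$ into $\R^2\times\C^{n-3}$. Subsets of positive measure of this subspace are not pluripolar in $\C^{n-1}$. Hence $u\equiv-\infty$ on $\{c\}\times D'$. Thus $u=-\infty$ on a non-empty open set, which is impossible. This proves the Claim.

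\smallskip
(a) The set $S\cap\{\RE z<0\}$ is locally pluripolar, because $J=J_0$ on $\{\RE z<0\}$. The Claim, applied to a polydisc about the origin, shows that it is not pluripolar in $X$.

\smallskip
(b) The functions
$$
v_j=\max\Big\{-1,\ \sigma(z)+\frac1j\log|\zeta|\Big\}
$$
are psh for $J_0$. We check the viscosity condition in (P1) for $J$. Near a point where $a>0$ we have $v_j\equiv-1$. At a point where $a=0$ we also have $da=0$, so $J$ and $J_0$ have the same 1-jet there, and the two viscosity conditions coincide. Thus each $v_j$ is psh for $J$.

The $v_j$ incre increase to a function $v$ which equals $-1$ on $S$ and $\max(-1,\sigma)$ off $S$. Hence $v^*=\max(-1,\sigma)$, and the set
$$
E=S\cap\{z\in\Delta^+,\ \sigma(z)>-1\}
$$
is negligible. It has positive measure in $S$. On the other hand, $O$ is dense in $\Delta^+$, so by the Claim every locally pluripolar subset of $E$ has measure zero in $S$. Therefore countably many such sets cannot cover $E$. \done

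\end{document}
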